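\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{A closed formula for minimal polynomial descriptions of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notationsremarks}[theorem]{Notations and Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Averkov and Br\"ocker that $d$ polynomial inequalities suffice to describe a $d$-dimensional polyhedron in $\R^d$, the exact minimum being $d$ minus the dimension of the lineality space. All the polynomials come from one formula, a sum over the faces of a given dimension, and the formula is verified with Farkas' Lemma. The proof needs no induction on the dimension, no approximation and no semialgebraic geometry. We also include a short proof of their companion theorem on bounded sets with few active constraints.
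\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10, 52B11; Secondary: 14Q30

\medskip
\noindent\emph{Key words and phrases.} Farkas' Lemma; polyhedral cone; polyhedron; polynomial inequality; semialgebraic set

\section{Introduction}

Let $S\subseteq\R^d$ be the solution set of a finite system of non-strict polynomial inequalities,
\[
 S=\{q_1\ge0,\ldots,q_m\ge0\}:=\{x\in\R^d : q_1(x)\ge0,\ldots,q_m(x)\ge0\},
\]
with $q_i\in\R[X]=\R[X_1,\ldots,X_d]$.

However large $m$ is, a theorem of Br\"ocker and Scheiderer provides a description of $S$ by $d(d+1)/2$ inequalities (see \cite[Section~10.4]{BCR}). For polyhedra one can do better. Gr\"otschel and Henk \cite{GH} observed that a $d$-dimensional polytope requires at least $d$ inequalities. Bosse, Gr\"otschel and Henk \cite{BGH} constructed a description by $2d-1$ inequalities and conjectured that $d$ is the true value. This value was attained by Bernig \cite{Be} for polygons, and by Averkov and Henk for simple polytopes \cite{AHsimple} and for polyhedra of dimension three \cite{AHthree}. The general case was settled by Averkov and Br\"ocker \cite{AB}. They prove the following two theorems, the first of which goes back to \cite{Av}.

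\begin{theorem}\label{thm:special}
Let $S=\{q_1\ge0,\ldots,q_m\ge0\}\subseteq\R^d$ be bounded, let $s\in\N$, and suppose that no point of $S$ is a zero of more than $s$ of the polynomials $q_i$.
\begin{enumerate}[a)]
\item $S$ can be described by $s+1$ non-strict polynomial inequalities.
\item If only finitely many points of $S$ are zeros of exactly $s$ of the $q_i$, then $s$ such inequalities suffice.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $S\subseteq\R^d$ be a polyhedron of dimension $d$ whose largest affine subspaces have dimension $k$. Then $S=\{p_1\ge0,\ldots,p_{d-k}\ge0\}$ for some $p_1,\ldots,p_{d-k}\in\R[X]$, and there is no such description with fewer polynomials.
\end{theorem}

The purpose of this note is a simpler proof of the principal result, Theorem~\ref{thm:main}. In \cite{AB} it is proved for polytopes by induction on $d$. Polynomials obtained from the vertex figures are glued near the polytope and then corrected away from it. This rests on Stone--Weierstrass approximation, {\L}ojasiewicz's Inequality and a series of separation results, and unbounded polyhedra need one more correction.

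Here the polynomials are written down directly. We pass to the cone over $S$ and attach to each face $F$ a finite family $Y_F$ of quotients of linear forms. The $j$th polynomial is the numerator of
\begin{equation}\label{eq:formula}
 \sum_{\dim F=j}\ \frac{\sum_{y\in Y_F}\varphi(y)}{\sum_{y\in Y_F}y^2},
 \qquad\text{where}\quad \varphi(t)=(t-t^2)(1-t+t^2)^N .
\end{equation}
Inside the cone all summands are non-negative. At a point that has to be excluded, and for a suitable $j$, one summand is at most $-1$, while the others are bounded above by a constant times $1/N$. The exponent $N$ is the only parameter, and an admissible value can be found by linear programming.

Several ingredients are taken from earlier work. The supporting forms $l_F$ and the choice of a violated face of least dimension appear in \cite{GH,BGH}. The division of labour among the polynomials is that of \cite[Proposition~4.2]{AB}. Weighted sums of local pieces (indexed there by vertices) and the description of a double cone by forms of even degree are used in \cite{AHthree,AB}. The lower bound is due to \cite{GH}. What is new, as far as we know, is formula \eqref{eq:formula} together with its verification. Our proof of Theorem~\ref{thm:special} only condenses arguments from \cite{Av,AB}.

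Section~\ref{sec:aux} collects three inequalities. Theorem~\ref{thm:special} is proved in Section~\ref{sec:special} and Theorem~\ref{thm:main} in Section~\ref{sec:polyhedra}. These two sections are independent of each other.

Throughout, $\N=\{1,2,\ldots\}$, the origin is $o$, and $\|\cdot\|$ is the Euclidean norm. We write $\lin$ and $\aff$ for the linear and the affine hull. A \emph{form} is a homogeneous polynomial.

\section{Auxiliary inequalities}\label{sec:aux}

We quote two classical results, see \cite[Section~7.3]{Sch} and \cite[Corollary~2.6.7]{BCR}. The second is used for Theorem~\ref{thm:special}\,b) only.

\begin{theorem}[Farkas' Lemma]\label{thm:farkas}
Let $l,u_1,\ldots,u_r,v_1,\ldots,v_s$ be linear forms such that $l\ge0$ on $\{u_1\ge0,\ldots,u_r\ge0,\ v_1=\cdots=v_s=0\}$. Then $l=\sum_i\alpha_iu_i+\sum_i\beta_iv_i$ for some $\alpha_i\ge0$ and $\beta_i\in\R$.
\end{theorem}

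\begin{theorem}[{\L}ojasiewicz's Inequality]\label{thm:loj}
Let $S$ be a compact semialgebraic set and let $f,h$ be polynomials such that $h$ vanishes at every zero of $f$ in $S$. Then $\gamma|h|^L\le|f|$ on $S$ for some $\gamma>0$ and $L\in\N$.
\end{theorem}

The next lemma lists the properties of $\varphi$ that make \eqref{eq:formula} work.

\begin{lemma}\label{lem:phi}
For $N\in\N$ the polynomial $\varphi(t):=(t-t^2)(1-t+t^2)^N$ has leading term $-t^{2N+2}$ and satisfies
\begin{enumerate}[a)]
\item $\varphi(t)\ge0$ for $t\in[0,1]$,
\item $\varphi(t)\le t-t^2$ for all $t\in\R$,
\item $\varphi(t)\le 1/N$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u:=t-t^2\le\frac14$, so that $\varphi(t)=u(1-u)^N$. If $t\notin[0,1]$, then $u<0$ and $\varphi(t)\le u<0$. If $t\in[0,1]$, then $u\ge0$, so $0\le\varphi(t)\le u$ and $N\varphi(t)\le(1+u)^N(1-u)^N\le1$.
\end{proof}

\section{Description of sets with few active constraints}\label{sec:special}

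As in \cite{Av,AB} we use elementary symmetric functions. The shape of the polynomial $p$ in part b) is taken from \cite[Section~3]{Av}.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
We may assume that $r:=m-s\ge1$. Define $\sigma_j\in\R[X]$ by
\[
 (t+q_1)\cdots(t+q_m)=t^m+\sigma_1t^{m-1}+\cdots+\sigma_m .
\]
At a point where all $\sigma_j\ge0$ this polynomial in $t$ has no positive root. Hence $S=\{\sigma_1\ge0,\ldots,\sigma_m\ge0\}$. At each point of the compact set $S$ at least $r$ of the $q_i$ are positive, so $\sigma_1,\ldots,\sigma_r>0$ on $S$. Choosing first $\eps>0$ small and then $M\in\N$ large, we get
\[
 g:=\eps\|X\|^2+\sum_{j=1}^r(1-\eps\sigma_j)^{2M}\le\frac12\qquad\text{on }S.
\]
Moreover, $\sigma_1,\ldots,\sigma_r\ge0$ wherever $g\le1$.

a) By the above, $S=\{1-g\ge0,\ \sigma_{r+1}\ge0,\ldots,\sigma_m\ge0\}$.

b) The zeros of $f:=\sigma_{r+1}$ in $S$ are the points of $S$ where exactly $s$ of the $q_i$ vanish. They form a finite set $Z$. Let $h:=\prod_{z\in Z}\|X-z\|^2$, take $\gamma$ and $L$ from Theorem~\ref{thm:loj}, and put
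\[
 p:=f-\gamma h^L(2g)^K,\qquad K\in\N.
\]
Then $p\ge0$ on $S$, and $p\le f$ everywhere. The closed set $T:=\{g\ge1\}$ misses $Z$, so $\gamma h^L\ge\delta$ on $T$ for some $\delta>0$. Since $g\ge\max\{1,\eps\|X\|^2\}$ on $T$, we also have $f\le\lambda g^D$ on $T$ for some $\lambda>0$ and $D\in\N$. Choose $K\ge D$ with $2^K\delta>\lambda$. Then $p<0$ on $T$. Thus $p\ge0$ implies $g<1$ and $f\ge0$, and we obtain $S=\{p\ge0,\ \sigma_{r+2}\ge0,\ldots,\sigma_m\ge0\}$.
\end{proof}

\section{Explicit description of polyhedra}\label{sec:polyhedra}

Besides Farkas' Lemma and Lemma~\ref{lem:phi}, we use only basic facts on faces of polyhedra, for which see \cite[Chapter~8]{Sch}. A \emph{facet} of a polyhedron $F$ is a face $G$ of dimension $\dim F-1$; in this case we write $G\lessdot F$. A polyhedral cone is \emph{pointed} if it contains no line.

\begin{notationsremarks}\label{not:cone}
Let $n\in\N$ and let $C=\{l_1\ge0,\ldots,l_m\ge0\}\subseteq\R^{n+1}$ be a pointed polyhedral cone of dimension $n+1$, given by one linear form $l_i$ for each facet.
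\begin{enumerate}[a)]
\item Let $\calF_j$ be the set of $j$-dimensional faces of $C$. The only element of $\calF_0$ is $\{o\}$. It is the unique facet of each ray $F\in\calF_1$.

\item For a face $F\ne C$ put
\[
 I_F:=\{i : l_i=0\text{ on }F\},\qquad l_F:=\sum_{i\in I_F}l_i .
\]
One has $\lin F=\{l_i=0\text{ for }i\in I_F\}$ and $F=C\cap\lin F$. Hence $l_F\ge0$ on $C$, and $C\cap\{l_F=0\}=F$. The forms $l_F$ with $F\lessdot C$ are $l_1,\ldots,l_m$. We abbreviate $e:=l_{\{o\}}=l_1+\cdots+l_m$.

\item If $G\lessdot F$, then by b) the inequality $l_G\ge0$ defines the facet $G$ of $F$. A polyhedron is cut out of its affine hull by any system containing one defining inequality for each facet. Therefore, for $F\in\calF_j$ with $1\le j\le n$,
\begin{equation}\label{eq:face}
 F=\{\,l_G\ge0\text{ for }G\lessdot F,\quad l_i=0\text{ for }i\in I_F\,\}.
\end{equation}
\end{enumerate}
\end{notationsremarks}

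\begin{definition}\label{def:P}
Let $N\in\N$, let $\varphi$ be as in Lemma~\ref{lem:phi}, and let $1\le j\le n$. For $F\in\calF_j$ let $Y_F$ be the family of quotients
\[
 y=\frac{l_i}{l_G}\qquad(i\in I_F,\ G\lessdot F),
\]
indexed by the pairs $(i,G)$, and put
\[
 a_F:=\sum_{y\in Y_F}\varphi(y),\qquad b_F:=\sum_{y\in Y_F}y^2 .
\]
We clear denominators with $\pi_j:=\prod_{G\in\calF_{j-1}}l_G$. The functions $A_F:=\pi_j^{2N+2}a_F$ and $B_F:=\pi_j^2\,b_F$ are forms whose degrees are even and do not depend on $F\in\calF_j$. So
\[
 P_j:=\sum_{F\in\calF_j}A_F\prod_{E\in\calF_j\setminus\{F\}}B_E
\]
is a form of even degree. At every point where $\pi_j\ne0$ and $b_F>0$ for all $F\in\calF_j$, it has the same sign as $\sum_{F\in\calF_j}a_F/b_F$, which is the sum \eqref{eq:formula}.
\end{definition}

The functions $b_F$ do not depend on $N$. The following bound on them is the only geometric estimate we need.

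\begin{lemma}\label{lem:far}
There is a constant $c>0$, depending only on $l_1,\ldots,l_m$, with the following property. Let $1\le j\le n$, let $E,F\in\calF_j$ be distinct, and let $x\in\R^{n+1}$ satisfy $l_F(x)\le0$ and $l_G(x)>0$ for all $G\lessdot E$. Then $b_E(x)\ge1/c$.
\end{lemma}

\begin{proof}
The form $l_F$ is non-negative on $E$. By Farkas' Lemma and \eqref{eq:face}, applied to $E$,
\begin{equation}\label{eq:farkas}
 l_F=\sum_{G\lessdot E}\alpha_G\,l_G+\sum_{i\in I_E}\beta_i\,l_i
 \qquad\text{with }\alpha_G\ge0,\ \beta_i\in\R .
\end{equation}
Since $E\not\subseteq F$, the form $l_F$ does not vanish identically on $E$. So we can fix $G\lessdot E$ with $\alpha_G>0$. Evaluating \eqref{eq:farkas} at $x$ gives $0\ge\alpha_Gl_G(x)+\sum_{i\in I_E}\beta_il_i(x)$. Hence, by the Cauchy--Schwarz inequality,
\[
 \alpha_G\le-\sum_{i\in I_E}\beta_i\,\frac{l_i(x)}{l_G(x)}\le\|\beta\|\sqrt{b_E(x)} .
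\]
It suffices to take $c\ge\|\beta\|^2/\alpha_G^2$ for each of the finitely many pairs $(E,F)$.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $c$ be as in Lemma~\ref{lem:far}, and let $N\ge c\sum_{E\in\calF_j}|Y_E|$ for $j=1,\ldots,n$. Then
\[
 \{P_1\ge0,\ldots,P_n\ge0\}=C\cup(-C).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Points of $C\cup(-C)$.} In the interior of $C$ all $l_i$ are positive. As $I_F\subseteq I_G$ for $G\lessdot F$, every $y\in Y_F$ takes values in $[0,1]$ there. By Lemma~\ref{lem:phi}\,a), each $P_j$ is non-negative on the interior of $C$. Being continuous and even, it is non-negative on $C\cup(-C)$.

\emph{Step 2: Points $x\notin C\cup(-C)$ with $e(x)\ne0$.} Since the $P_j$ are even, we may assume that $e(x)>0$. Among the faces $F\ne C$ with $l_F(x)\le0$ choose one of least dimension $j$. Such faces exist, because $x$ violates a facet inequality of $C$, and $j\ge1$, because $e(x)>0$. By minimality $l_G(x)>0$ for all $G\in\calF_{j-1}$; in particular $\pi_j(x)\ne0$. We show that $P_j(x)<0$. In the rest of this step all functions are evaluated at $x$.

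If $b_F$ were zero, then $l_i=0$ for all $i\in I_F$, and \eqref{eq:face} would give $x\in F\subseteq C$. So $b_F>0$. By Lemma~\ref{lem:phi}\,b),
\[
 a_F\le\sum_{y\in Y_F}(y-y^2)=l_F\sum_{G\lessdot F}\frac1{l_G}-b_F\le-b_F .
\]
For every other face $E\in\calF_j$ we have $b_E\ge1/c$ by Lemma~\ref{lem:far}, and $a_E\le|Y_E|/N$ by Lemma~\ref{lem:phi}\,c). Consequently
\[
 \sum_{E\in\calF_j}\frac{a_E}{b_E}\le-1+\frac cN\sum_{E\in\calF_j\setminus\{F\}}|Y_E|<0,
\]
and so $P_j(x)<0$.

\emph{Step 3: Points $x\notin C\cup(-C)$ with $e(x)=0$.} Let $F\in\calF_1$. Here $\pi_1=e$, and $Y_F$ consists of the quotients $l_i/e$ with $i\in I_F$. Since $\varphi$ has leading term $-t^{2N+2}$,
\[
 A_F(x)=-\sum_{i\in I_F}l_i(x)^{2N+2},\qquad B_F(x)=\sum_{i\in I_F}l_i(x)^2 .
\]
The point $x$ is not on the line $\lin F=F\cup(-F)$, so $l_i(x)\ne0$ for some $i\in I_F$. Thus $A_F(x)<0<B_F(x)$ for every $F\in\calF_1$, and $P_1(x)<0$.
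\end{proof}

The lower bound is contained in \cite[Proposition~2.1]{GH}. We recall the argument.

\begin{proposition}\label{prop:lower}
If a $d$-dimensional polyhedron $S=\{q_1\ge0,\ldots,q_s\ge0\}\subseteq\R^d$, where $q_i\in\R[X]$, has a non-empty face of dimension $k$, then $s\ge d-k$.
\end{proposition}

\begin{proof}
Take a chain of faces $F_k\lessdot F_{k+1}\lessdot\cdots\lessdot F_d=S$. Let $J_j$ be the set of all $i$ such that $q_i$ vanishes identically on $\aff F_j$. Then $J_k\supseteq\cdots\supseteq J_d$, and it suffices to show that each inclusion is strict.

Let $k\le j<d$. The product of the $q_i$ with $i\notin J_j$ is a non-zero polynomial on $\aff F_j$, and $F_j$ has interior points in $\aff F_j$. So there is an $x\in F_j$ with $q_i(x)>0$ for all $i\notin J_j$. If $J_j=J_{j+1}$, then all points of $\aff F_{j+1}$ near $x$ lie in $S\cap\aff F_{j+1}=F_{j+1}$. This is impossible, since $x$ belongs to a facet of $F_{j+1}$.
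\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n:=d-k$. If $n=0$, then $S=\R^d$ is described by the empty system. Let $n\ge1$. After a linear change of coordinates, $S=S_0\times\R^k$, where $S_0=\{x\in\R^n : Wx+w\ge0\}$ is an $n$-dimensional polyhedron containing no line. Then $S_0$ has a vertex, so $S$ has a face of dimension $k$. By Proposition~\ref{prop:lower}, at least $n$ polynomials are needed.

For the construction consider the cone
\[
 C:=\{(x,t)\in\R^n\times\R : Wx+tw\ge0,\ t\ge0\}.
\]
It has dimension $n+1$, since it contains $S_0\times\{1\}$. It is pointed, since $Wx=0$ implies $x=o$. A point $(x,1)$ never lies in $-C$, and it lies in $C$ exactly when $x\in S_0$. By Proposition~\ref{prop:cone}, the $n$ polynomials
\[
 p_j(X):=P_j(X_1,\ldots,X_n,1),\qquad j=1,\ldots,n,
\]
describe $S_0$ in $\R^n$, and therefore $S$ in $\R^d$.
\end{proof}

\begin{remark}
The construction is effective. Once the faces of $C$ are listed, $c$ and $N$ are read off from solutions of the linear systems \eqref{eq:farkas}. By Definition~\ref{def:P},
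\[
 \deg p_j\le2\,|\calF_{j-1}|\,\bigl(N+|\calF_j|\bigr),
\]
and the $P_j$ have integer coefficients whenever the $l_i$ do. Note that $N$ depends on the coefficients of the $l_i$, and not only on $m$ and $n$. So, like the proof in \cite{AB}, the argument does not carry over to non-archimedean real closed fields.
\end{remark}

\end{document}
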